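# Ground-state energy at high density in wide quantum wells: below the Laughlin liquid and the Wigner solid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state energy of a partly filled lowest Landau level with the finite-thickness interaction $(r^2+\lambda^2)^{-1/2}$ when $\lambda$ is much larger than the magnetic length $\ell$. At fixed filling $\nu$ this is the high-density regime, where variational calculations have placed a Wigner solid. We prove that for every $0<\nu<1$ the energy per particle exceeds that of the filled level by $(\ell/\lambda)^{7+o(1)}e^2/\ell$. For the Laughlin state, and for any Wigner solid whose Bragg amplitude stays away from zero, the excess is at least of order $(\ell/\lambda)^5e^2/\ell$. Both are beaten by a long-period density wave with squeezed charge fluctuations.

---

Two-dimensional electrons in a strong magnetic field form fractional quantum Hall liquids at some fillings, and insulators, usually identified with a pinned Wigner solid, at others [1]. Experiments in wide wells show that the outcome depends on the thickness of the electron layer as well as on the filling and the density [2].

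Thickness is often modeled by the Zhang–Das Sarma interaction [3], whose length parameter $\lambda$ softens the repulsion at short distances. Price, Zhu, Das Sarma and Platzman [4] compared variational energies in this model. They found that the Laughlin liquid yields to a Wigner solid once $\lambda/r_s$ exceeds about $0.6$, and they set aside the possibility of other states. Later studies have used exact diagonalization [5], diffusion Monte Carlo [6] and calculations with several subbands [7]. Bootstrap methods now give certified numerical lower bounds on the energy for a given interaction [8]. On the analytic side, Girvin, MacDonald and Platzman (GMP) found the $q^4$ law for the projected structure factor [9], and Haldane bounded its coefficient from below for incompressible liquids [10]. We know of no earlier determination of the ground-state energy at large $\lambda$.

In this paper we find that energy, with upper and lower bounds whose exponents agree, and we make no assumption about which states compete. The Laughlin state does lose at large $\lambda$. However, the ordinary Wigner solid also loses, and its excess energy is too large by the same power of $\lambda$.

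We take spin-polarized electrons in the lowest Landau level and measure length in units of $\ell$ and energy in units of $e^2/\ell$. Since $\lambda/\ell=(\lambda/r_s)\sqrt{2/\nu}$, high density in a given well means large $\lambda$ in these units. On a square torus of area $\mathcal A=L^2=2\pi N_\phi$, the Hamiltonian is

$$
H=\frac1{2\mathcal A}\sum_{q\ne0}v(q)\,\rho_q^\dagger\rho_q,\qquad 
v(q)=\frac{2\pi}{|q|}e^{-|q|\lambda-q^2/2},\qquad 
\rho_q=\sum_i e^{iq\cdot R_i},
\tag{1}
$$

where each guiding center has components with commutator $i$. Write $\varepsilon=\langle H\rangle/N$. With a neutralizing background, the interaction energy per particle as $L\to\infty$ is $\varepsilon-e_1$, where $e_1=\frac12\int_0^\infty e^{-q\lambda-q^2/2}dq$. The filled level has $\varepsilon=0$.

Let $\varepsilon_0(L)$ be the ground-state value of $\varepsilon$, with $N/N_\phi\to\nu$. Our main result is that **for every $0<\nu<1$ and $\eta>0$, and all $\lambda\ge\lambda_0(\nu,\eta)$,**

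$$
\lambda^{-7-\eta}\ \le\ \liminf_{L\to\infty}\varepsilon_0(L)\ \le\ \limsup_{L\to\infty}\varepsilon_0(L)\ \le\ \lambda^{-7+\eta}.
\tag{2}
$$

We prove two further bounds for comparison. Each thermodynamic limit of the Laughlin states at $\nu=1/m$, $m=3,5,\dots$, has

$$
\varepsilon_{\rm liquid}\ge c\,\lambda^{-5}
\tag{3}
$$

at large $\lambda$, where $c>0$ depends only on that state. Next consider any periodic state with one-body density matrix $\sum_g m_g e^{ig\cdot R}$, whose nonzero reciprocal vectors are all longer than $2/\lambda$. For each such $g$ with $|g|\le3$,

$$
\varepsilon_{\rm solid}\ge c(\nu)\,|m_g|^2g^2\,\lambda^{-5}.
\tag{4}
$$

This covers the first Bragg peak of the triangular Wigner solid, $g^2=4\pi\nu/\sqrt3$, whatever correlation factors its wavefunction contains.

We begin with some notation. For a function $f(x)$, let $W(f)$ be the one-particle operator obtained by replacing $e^{iq\cdot x}$ with $e^{iq\cdot R}$ in its Fourier expansion. Let $\rho(f)$ be the sum of $W(f)$ over the particles. The GMP algebra reads

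$$
[\rho(f),\rho(f')]=i\rho(\{f,f'\}),\qquad 
\{e^{iq\cdot x},e^{ik\cdot x}\}=-2\sin\tfrac{q\wedge k}2\;e^{i(q+k)\cdot x}.
\tag{5}
$$

Suppose $f$ and $f'$ contain only wavevectors $|q|\le2$. Then ${\rm Tr}\,W(f)W(f')=\int ff'/2\pi$. Also, $W(f)$ is the Landau-level projection of a potential obtained from $f$ by convolution with a fixed Schwartz kernel, which undoes the form factor. Hence, with $\|\cdot\|_1$ denoting the trace norm for operators,

$$
\|W(f)\|\le C\|f\|_\infty,\qquad \|\rho(f)\|\le\|W(f)\|_1\le C\|f\|_1 .
\tag{6}
$$

Dividing the sine in (5) by its argument and cutting off smoothly at large wavevector gives a fixed Schwartz function $M$ such that

$$
\{f,f'\}(x)=\iint M(z,z')\,\nabla f(x-z)\wedge\nabla f'(x-z')\,dz\,dz' .
\tag{7}
$$

In particular $\|\{f,f'\}\|_p\le C\|\nabla f\|_\infty\|\nabla f'\|_p$, and $\{f,f'\}$ has zero mean.

The lower bounds are most easily proved in the infinite plane. There we consider states of filling $\nu$ that are invariant under magnetic translations and global phase rotations, each represented by a vector $\Omega$. For a trace-class one-particle operator $B$, let $Q(B)$ be its second quantization minus $\nu\,{\rm Tr}B$. Then $\|Q(B)\|\le2\|B\|_1$. Put $\sigma(B)=\|Q(B)\Omega\|$, and abbreviate $Q(W(f))$ and $\sigma(W(f))$ to $Q(f)$ and $\sigma(f)$. Translation invariance gives a positive measure $\mu$, the guiding-center structure factor, with

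$$
\sigma(f)^2=\int|\hat f|^2d\mu,\qquad \varepsilon=\frac\pi\nu\int v\,d\mu .
\tag{8}
$$

On the torus the corresponding measure is

$$
\mu_\Psi=\mathcal A^{-2}\sum_{q\ne0}\|\rho_q\Psi\|^2\delta_q .
$$

Any sequence of torus states with $N/N_\phi\to\nu$, averaged over translations, has a subsequence whose correlation functions converge to those of a state in the plane. The measures then converge weakly. Since $v$ is positive and lower semicontinuous, $\varepsilon$ cannot increase in the limit. It therefore suffices to prove lower bounds in the plane.

The function $2e^{-x^2}$ corresponds to the projector on a coherent state, whose occupation number has variance $\nu(1-\nu)$. Thus

$$
\sigma(2e^{-x^2})^2=\nu(1-\nu).
\tag{9}
$$

Multiplying this function by $e^{ik\cdot x}$ gives another rank-one operator of norm one, so every unit disk has $\mu$-measure at most $C$. Moreover $v\ge c\lambda$ for $|q|\le1/\lambda$. For a fixed Schwartz function $F$, any $\Lambda\ge\lambda$ and any $k$, it follows that

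$$
\mu(|q|\le1/\lambda)\le C\varepsilon/\lambda,\qquad 
\sigma\big(F(x/\Lambda)\big)^2\le C_k\Lambda^4\big[\varepsilon/\lambda+(\lambda/\Lambda)^k\big].
\tag{10}
$$

The last term is absent when $\hat F$ is supported in the unit disk.

We treat the liquid first, by a version of the single-mode argument of Ref. [9] that needs no clustering assumption. Let $\Phi_{j,x}$ be the pair state with odd relative angular momentum $j$ and with its center of mass in a coherent state at $x$. Let $b_j(x)$ annihilate this pair. The weight $\pi_j=\|b_j(x)\Omega\|^2$ does not depend on $x$. If it vanishes, all pair annihilators in channel $j$ give zero on $\Omega$.

Laughlin states have $\pi_1=0$ [11]. The weights cannot all vanish, since the plane would then hold at most one particle. Let $j\ge3$ be the first channel with $\pi_j>0$, and put $b(x)=b_{j-2}(x)$.

For real $f$ define $\psi_x=b(x)Q(f)\Omega=[b(x),Q(f)]\Omega$. The commutator is again bilinear in annihilators, so $b(x')\psi_x=0$ for all $x'$. Integrating over any bounded region, set $\Xi=\int b^\dagger(x)\psi_x\,dx$. Then

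$$
\|\Xi\|^2=\iint\langle\psi_x,[b(x),b^\dagger(x')]\psi_{x'}\rangle\,dx\,dx'\le C\int\|\psi_x\|^2dx ,
$$

because the commutator has Gaussian decay in $|x-x'|$. We also have $\int\|\psi_x\|^2dx=\langle Q(f)\Omega,\Xi\rangle$. Together these give

$$
\int\|\psi_x\|^2dx\le C\sigma(f)^2 .
\tag{11}
$$

Now take $f=F(x/\lambda)$, with $\hat F$ supported in the unit disk and $\partial_1\partial_2F(0)\neq0$. The operator $[b(x),Q(f)]$ annihilates the pair state obtained by applying $W(f)$ to each particle of $\Phi_{j-2,x}$ and adding. Expand $f$ to second order about $x$. The remainder contributes $O(\lambda^{-3})$ in every Schwartz seminorm of the pair state, and therefore in the norm of its annihilator.

Of the other terms, only the traceless part of the Hessian raises the relative angular momentum, and it raises $j-2$ to $j$. Hence $\|\psi_x\|\ge c\lambda^{-2}$ throughout a disk of radius $c\lambda$. Equation (11) gives $\sigma(f)^2\ge c\lambda^{-2}$, and (10) gives (3). As a check, the GMP expansion $\bar S(q)\simeq(m-1)q^4/8$ yields $\varepsilon\simeq\frac32(m-1)\lambda^{-5}$.

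For the solid we use an uncertainty relation of the Bogoliubov–Mermin type [12]. The energy of a periodic state is that of its translation average. Let $f$ be any translate of $F(x/\lambda)$, with $F$ real, radial and nonzero, and with $\hat F$ supported in the unit disk. Put

$$
\Delta(x)=f(x+g^\perp/2)-f(x-g^\perp/2),\qquad 
B=e^{-ig\cdot R/2}\,W(\Delta)\,e^{-ig\cdot R/2}.
$$

Only the Fourier component $m_g$ contributes to $\langle[Q(f),Q(B)]\rangle$. By (5), this expectation has modulus $|m_g|\,\|\Delta\|_2^2/2\pi\ge c|m_g|g^2$. On the other hand, (6) gives $\|Q(B)\|\le C|g|\lambda$. Therefore $\langle Q(f)^2\rangle\ge c|m_g|^2g^2\lambda^{-2}$. Averaging over translations and using (10) proves (4).

We now construct a state that does better than either. We start from a density wave with period somewhat shorter than $\lambda$. Such a wave costs almost no Hartree energy, as is familiar from high Landau levels [13]. We then measure its long-wavelength electric field weakly, and cancel the result by moving the pattern. Squeezing by measurement and feedback is a method of quantum optics [14]. Here it serves only to define a mixed trial state.

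Fix $0<\zeta<1/4$. Let $G$ be the allowed wavenumber nearest to $\lambda^{-1+\zeta}$, and set

$$
\theta=\lambda^{-\zeta},\qquad u=\theta/G .
$$

In this construction, $\lesssim$ permits a constant and a power of $\log\lambda$, both depending only on $\nu$ and $\zeta$. The size $L$ is arbitrarily large. The initial state is a purification of the quasi-free state with one-body density matrix $\gamma=W(2\pi n)$, where

$$
2\pi n(x)=\nu+\nu_0(\cos Gx_1+\cos Gx_2),\qquad \nu_0=\tfrac14\min(\nu,1-\nu).
\tag{12}
$$

Call a state *admissible* if it is reached from this one by a bounded number of unitaries $e^{i\rho(\varphi)}$, where $\varphi$ is real, has wavevectors at most $2G$, and obeys $\|\nabla\varphi\|_\infty\lesssim u$. We allow $\varphi$ to depend on commuting variables of auxiliary oscillators. Estimates involving $\varphi$ are then applied at each value of those variables. We repeatedly use

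$$
\frac d{d\tau}\,e^{-i\tau\rho(\varphi)}\rho(f)e^{i\tau\rho(\varphi)}
=e^{-i\tau\rho(\varphi)}\rho(\{\varphi,f\})e^{i\tau\rho(\varphi)}.
\tag{13}
$$

Admissible states have two properties. The first is that the pattern survives. For real $f$ with wavevectors at most $8G$ and $\|f\|_\infty\le1$,

$$
\big\langle e^{\rho(f)-\int nf}\big\rangle\le\exp\big(C\|f\|_2^2+u_1\|\nabla f\|_1\big),\qquad u_1\lesssim u .
\tag{14}
$$

Initially this holds with $u_1=0$, because

$$
\langle e^{\rho(f)}\rangle=\det[1+\gamma(e^{W(f)}-1)]\le\exp{\rm Tr}\,\gamma(e^{W(f)}-1).
$$

It is preserved by each unitary, because a Combes–Thomas conjugation [15] gives

$$
\big\|e^{\rho(f)/2}e^{i\rho(\varphi)}e^{-\rho(f)/2}\big\|
\le\exp\big\|e^{W(f)/2}W(\varphi)e^{-W(f)/2}-W(\varphi)\big\|_1
\le e^{C\|\nabla\varphi\|_\infty\|\nabla f\|_1}.
$$

We apply (14) to two fields. Let $0\le\chi\le1$ be a smooth radial cutoff, equal to one for $|q|\le1$ and zero for $|q|\ge2$. Let $D(x)$ be the density minus $n$, smoothed with the Fourier multiplier $\chi(q/4G)$. Let $E(x)=\rho(\kappa(x-\cdot))$ be the filtered electric field, with

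$$
\hat\kappa(q)=-\frac{iq}{q^2}\,[\chi(2q/K)-\chi(q/k)],\qquad \lambda^{-12}\le k<K/4,\quad K\le G/10 .
$$

A dyadic decomposition in $|q|$ gives $\|\kappa\|_\infty\le CG$, $\|\kappa\|_1\le C\lambda^{12}$ and $\|\kappa\|_2^2+\|\nabla\kappa\|_1\le C\log\lambda$. Also $\int n(x')\kappa(x-x')dx'=0$. Insert into (14) the components of $\pm\kappa$, and then $\pm G^{-1}$ times the kernel of $D$. Markov's inequality shows that, at each $x$,

$$
|E_1(x)|,\ |E_2(x)|\lesssim u,\qquad |D(x)|\lesssim\theta,
\tag{15}
$$

each except with probability $2e^{-u}$. These operators are bounded by powers of $\lambda$, so the exceptional events will contribute less than any power of $\lambda$.

The second property controls very long wavelengths:

$$
\int e^{-q^2/2}d\mu_\Psi\le C,\qquad \mu_\Psi(|q|\le k)\lesssim u^2k^2\quad(k<G).
\tag{16}
$$

The first inequality holds in every state. It is Parseval's identity applied to the projected density operator, which is bounded.

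For the second, note that $[\mathcal A\,\mu_\Psi(|q|\le k)]^{1/2}$ is the Hilbert–Schmidt norm of the map $f\mapsto\rho(f)\Psi$ on functions in $L^2$ with wavevectors $0<|q|\le k$. Initially this norm is at most $Ck\sqrt{\mathcal A}$, by Wick's theorem. On this space $\|\{\varphi,f\}\|_2\lesssim uk\|f\|_2$. By (13) and the first inequality, each unitary therefore changes the norm by $\lesssim uk\sqrt{\mathcal A}$.

The squeezing proceeds in steps, on shrinking annuli $k_j\le|q|\le K_j$. With $I=\lceil11/\zeta\rceil$, take

$$
k_j=2^j\lambda^{-12},\qquad K_j=\frac{G}{10\,(2I+4)^j}.
$$

At step $j$ define

$$
\mathcal N(s,\Psi)^2=\int_{k_j\le|q|\le s}q^{-2}d\mu_\Psi .
$$

Then $\sqrt{\mathcal A}\,\mathcal N$ is the Hilbert–Schmidt norm of $f\mapsto\rho(f)\Psi$ on that annulus, when $f$ is given the norm $\|\nabla f\|_2$. By (16), $\mathcal N\lesssim u$ in any admissible state, for $s\le K_0$. Let $\Psi_j$ be the current admissible state and $\mathcal N_j=\mathcal N(K_j,\Psi_j)$. We shall produce an admissible $\Psi_{j+1}$ with

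$$
\mathcal N_{j+1}\lesssim\theta\,\mathcal N_j+G^3/\theta .
\tag{17}
$$

For the measurement, define $E$ with $k=k_j$ and $K=K_j/(I+2)$. Choose a square lattice $x_\alpha$ on the torus with spacing $a$ between $1/2G$ and $1/G$. At each site introduce a new two-component oscillator $\xi_\alpha$. Each component has wavefunction $u^{-1/2}\cos(\pi\xi/2u)$ on $[-u,u]$ and zero elsewhere. Apply

$$
e^{i\rho(\varphi_\xi)},\qquad \rho(\varphi_\xi)=a^2\sum_\alpha\xi_\alpha\cdot E(x_\alpha).
$$

The dyadic bounds on $\kappa$ give $\|\nabla\varphi_\xi\|_\infty\le Cu\log\lambda$, so this step is admissible. Write $\Psi(\tau)=e^{i\tau\rho(\varphi_\xi)}\Psi_j$.

To bound the back-action, take $f$ on the annulus $k_j\le|q|\le s$, with $s+K\le K_j$. Split $\{\varphi_\xi,f\}$ into its parts above and below $|q|=k_j$. The upper part has wavevectors at most $s+K$ and gradient norm $\lesssim Gu\|\nabla f\|_2$. The lower part is controlled by (16), and contributes $\lesssim u^2k_j\lesssim\lambda^{-10}$. Therefore

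$$
\mathcal A^{-1/2}\big\|f\mapsto\rho(\{\varphi_\xi,f\})\Psi(\tau)\big\|_{\rm HS}
\lesssim\theta\,\mathcal N(s+K,\Psi(\tau))+\lambda^{-10}.
\tag{18}
$$

By (13), the left side bounds the rate of change of $\mathcal N(s,\Psi(\tau))$. Integrate this inequality $I$ times in succession, starting from $s=2K$, and finish with $\mathcal N\lesssim u$. Since $\theta^Iu\lesssim\lambda^{-10}$,

$$
\sup_{0\le\tau\le1}\mathcal N(2K,\Psi(\tau))\lesssim\mathcal N_j+\lambda^{-10}.
\tag{19}
$$

The pointer variables are $p_\alpha=-ia^{-2}\partial/\partial\xi_\alpha$. Let $E_\alpha(\tau)$ denote $E(x_\alpha)$ in the Heisenberg picture. The measurement transforms $p_\alpha-E(x_\alpha)$ into

$$
p_\alpha+\int_0^1[E_\alpha(\tau)-E_\alpha(1)]\,d\tau .
$$

Let $\|\cdot\|_{\rm rms}$ be the root mean square over position and over the state $\Psi(1)$. Lattice and continuum averages agree for fields with wavevectors below $G$. The initial spread of $p_\alpha$ is of order $1/ua^2\sim G^3/\theta$. The integral is bounded by (18) with $s=K$, together with (19). Thus

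$$
\|p-E\|_{\rm rms}\lesssim\theta\,\mathcal N_j+G^3/\theta .
\tag{20}
$$

For the feedback, truncate each component of $p_\alpha$ at the threshold for $E$ in (15), and call the result $y_\alpha$. A pointer commutes with the electron operators. For each component we therefore have $|y-E|\le|p-E|$, plus a term $|E|$ that is present only on the exceptional event.

Interpolate the $y_\alpha$ to a field $Y(x)$ with the multiplier $\chi(q/K)$. The same interpolation reproduces $E(x)$ exactly. Hence

$$
\|Y\|_\infty\lesssim u,\qquad 
\|Y-E\|_{\rm rms}\lesssim\theta\,\mathcal N_j+G^3/\theta,\qquad 
\|Y\|_{\rm rms}\lesssim\mathcal N_j+G^3/\theta .
\tag{21}
$$

Now set $\Psi_{j+1}=e^{i\rho(\varphi_Y)}\Psi(1)$, where

$$
\varphi_Y=\frac{4\pi}{\nu_0G}\,\big(Y_2\sin Gx_1-Y_1\sin Gx_2\big).
$$

This step is admissible, and $\|\nabla\varphi_Y\|_{\rm rms}\le C\|Y\|_{\rm rms}$.

For $f$ on the next annulus, $\rho(f)=-\int\nabla f\cdot E$. With $U(\tau)=e^{i\tau\rho(\varphi_Y)}$, Eq. (13) becomes

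$$
U(1)^\dagger\rho(f)U(1)=-\int\nabla f\cdot E+\int f\,\{n,\varphi_Y\}
+\int_0^1d\tau\;U(\tau)^\dagger\Big[\int\{\varphi_Y,f\}\,D\Big]U(\tau).
\tag{22}
$$

By (5), the part of $\{n,\varphi_Y\}$ with $|q|<G$ is $-\nabla\cdot Y'$. Here $Y'_i$ is $Y_i$ multiplied in Fourier space by $\sin(Gq_i/2)/(Gq_i/2)=1+O(G^4)$. The first two terms of (22) thus combine to $\int\nabla f\cdot(Y'-E)$. They contribute at most $\|Y-E\|_{\rm rms}+\theta\|Y\|_{\rm rms}$ to $\mathcal N_{j+1}$.

In the last term, insert (7). Its contribution is at most a constant times the largest root mean square of $|\nabla\varphi_Y(x-z)|\,D(x)$, over $z$ and over the intermediate states. The first factor is a function of the pointers, so it commutes with $D$ and with $U(\tau)$. The intermediate states are admissible, so (15) bounds this contribution by $\lesssim\theta\|Y\|_{\rm rms}+\lambda^{-10}$. Together with (21), this proves (17).

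After $J=\lceil4/\zeta\rceil$ steps we have $\mathcal N_J\lesssim G^3/\theta$. On the final annulus $v\le2\pi G/q^2$, so its contribution to the energy per particle is $\lesssim G^7/\theta^2$. By (16), wavevectors below $k_J$ contribute $\lesssim u^2k_J\lesssim\lambda^{-10}$. Those above $K_J$ are negligible, because $\lambda K_J\ge c\lambda^\zeta$. Tracing out the auxiliary variables gives an electron state with

$$
\langle H\rangle/N_\phi\lesssim\lambda^{-7+9\zeta}.
\tag{23}
$$

It remains to fix the particle number. Replace $\nu$ in (12) by $N/N_\phi+N_\phi^{-1/4}$. The number distribution is unchanged by our unitaries and has variance at most $N_\phi$. The number therefore exceeds $N$ with probability tending to one, and the mean excess is $o(N_\phi)$.

Now $H\ge0$ consists of a pair interaction and a self-energy $c_0=\sum v/2\mathcal A\le C$ per particle. Tracing out one of $N'$ particles changes an energy $\mathcal E$ to $(1-2/N')\mathcal E+c_0$. Removing the excess thus costs $o(N_\phi)$. Choosing $\zeta<\eta/9$ proves the upper bound in (2).

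We turn to the lower bound. Haldane has emphasized that fractional states are not invariant under area-preserving deformations [10]. We show that an energy below $\lambda^{-7-\eta}$ would force approximate invariance under such deformations, down to scales where it conflicts with (9).

Suppose that $\varepsilon\le\lambda^{-7-\eta}$, with $\eta\le1$, and introduce three lengths,

$$
\Lambda=\lambda^{1+\eta/16},\qquad Z=\lambda^{1+\eta/32},\qquad r=\lambda^{\eta/200}.
$$

For a one-particle unitary $U$ with $U-1$ trace class, let $\Gamma(U)$ be its second quantization, and define

$$
d(U)=\min_{|z|=1}\|\Gamma(U)\Omega-z\Omega\| .
$$

Then $d(U^{-1})=d(U)$ and $d(UU')\le d(U)+d(U')$. Also

$$
|\sigma(U^\dagger BU)-\sigma(B)|\le2\|B\|_1\,d(U).
\tag{24}
$$

For a fixed real $P\in C_c^\infty$, write $P_\Lambda=\Lambda^2P(x/\Lambda)$. Equation (10) gives $\sigma(P_\Lambda)\le C\lambda^{-\eta/4}$, for every position and orientation of $P_\Lambda$. Hence, at large $\lambda$,

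$$
d\big(e^{itW(P_\Lambda)}\big)\le\delta\equiv\lambda^{-\eta/5}\qquad(|t|\le2\log\lambda).
\tag{25}
$$

We need some standard facts about the map $W$, which is Weyl quantization [16,17]. Let $r_1$ be at least a positive power of $\lambda$. A symbol is called $O(r_1^{-k})$ if $|\partial^\alpha s|\le C_\alpha r_1^{-k-|\alpha|}$ for all $\alpha$. Supports will lie in a disk of radius $C\Lambda$. An operator is called negligible if its trace norm is smaller than every power of $\lambda$. Bounds on remainders in operator norm convert to trace norm at the cost of the area of this disk.

(i) For $O(1)$ symbols, $W(s)W(s')$ has, up to a negligible operator, a symbol supported in the intersection of the two supports. Its expansion is $ss'+\frac i2\nabla s\wedge\nabla s'+\cdots$, each order gaining $r_1^{-2}$. Also $\|W(s)\|_1\le C\sum_{|\alpha|\le4}\|\partial^\alpha s\|_1$.

(ii) For real $S\in C_c^\infty$, the symbol of $e^{iW(S(x/\Lambda))}-1$ is an asymptotic series in $\Lambda^{-2}$. It begins with $e^{iS}-1$, and all its terms are supported in the support of $S$.

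(iii) Egorov's theorem holds up to the Ehrenfest time [16]. Let $U_t=e^{-itW(P_\Lambda)}$, let $\Phi_t$ be the classical flow of $P_\Lambda$, and let $\beta>\sup\|P''\|$. Suppose that $t\ge0$ and $r_1\le\Lambda e^{-\beta t}$. For $s\in C_c^\infty$, the operator $U_t^\dagger W(s(x/\Lambda))U_t$ then has, up to a negligible operator, an $O(1)$ symbol. This symbol equals $s(\Phi_t(x)/\Lambda)+O(r_1^{-2})$ and vanishes outside the support of the leading term.

Choose $P(X)=X_1X_2\,\chi_0(\alpha_0\log|X|)$, where $\chi_0$ falls smoothly from one to zero on $[0,1]$. For small $\alpha_0$, we may take $\beta$ as close to one as we wish. The flow preserves the half-plane $x_1\ge0$. Inside $|x|\le\Lambda$ it is the linear squeeze $M_t(x)=(e^tx_1,e^{-t}x_2)$.

Our first use of this flow is to squeeze small test functions. Let $f_\rho=f(x/\rho)$ with $f$ a fixed Schwartz function. Suppose that $\rho\ge1$ and $\rho e^t\le\Lambda^{1-c}$ for some fixed $c>0$. The symbol $P_\Lambda-x_1x_2$ vanishes for $|x|\le\Lambda$, and its derivatives of order $\alpha$ are bounded by $C_\alpha(1+|x|)^{2-|\alpha|}$. For $0\le\tau\le t$ and every $k$, we therefore have

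$$
\|W(P_\Lambda-x_1x_2)(1+R^2)^{-k}\|\le C_k\Lambda^{2-2k},\qquad 
\|(1+R^2)^kW(f_\rho\circ M_\tau)\|_1\le C_k\rho^2(\rho e^\tau)^{2k}.
$$

The quadratic generator $W(x_1x_2)$ implements $M_t$ exactly. Duhamel's formula then shows that $U_t^\dagger W(f_\rho)U_t-W(f_\rho\circ M_t)$ is negligible. With (24) and (25), this gives, in every orientation,

$$
|\sigma(f_\rho\circ M_t)-\sigma(f_\rho)|\le C\rho^2\delta .
\tag{26}
$$

Our second use of the flow is to build an almost invariant unitary localized at the small scale $r$. We take commutators of elements whose supports barely overlap, a device from the theory of diffeomorphism groups [18].

Let $F(y)=e^{-1/y}$ for $y>0$ and $F(y)=0$ otherwise, and put $S(X)=F(X_1)\chi(X)$. Choose $t$ so that $\Lambda e^{-t}=r$. Choose $\beta$ close enough to one that $r_1=r^{23/24}$ is allowed in (iii). Form the unitary

$$
U_t^\dagger\,e^{iW(S(x/\Lambda))}\,U_t .
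$$

Its symbol equals one for $x_1<0$. For $|x|<r$ it equals $e^{iF(x_1/r)}+O(r_1^{-2})$.

Take three unit vectors $e_1,e_2,e_3$ at $120^\circ$ to one another. Rotate and translate this unitary to obtain $V_1,V_2,V_3$, where the symbol of $V_j-1$ is supported in the half-plane $e_j\cdot x\ge-r/10$. For $|x|\le r/2$, the symbol of $V_j$ is

$$
e^{iF_j}+O(r_1^{-2}),\qquad F_j=F(e_j\cdot x/r+1/10).
$$

The three half-planes intersect in a triangle of circumradius $r/5$. Define

$$
V_{12}=V_1V_2V_1^{-1}V_2^{-1},\qquad V=V_{12}V_3V_{12}^{-1}V_3^{-1}.
$$

By (25) and subadditivity, $d(V)\le C\delta$.

Apply (i) twice to the identity $ABA^{-1}B^{-1}=1+[A,B]A^{-1}B^{-1}$. Up to a negligible operator, $V-1$ has a symbol supported in the triangle and equal to

$$
i\,\nabla(\nabla F_1\wedge\nabla F_2)\wedge\nabla F_3+O(r_1^{-6})
\ \equiv\ i\,r^{-4}h(x/r)+O(r_1^{-6}).
\tag{27}
$$

Here $h$ is a fixed smooth function of compact support. It is not identically zero. Indeed, along a line that crosses the triangle parallel to its third side, $\nabla F_1\wedge\nabla F_2$ leaves zero and returns to zero.

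The error in (27) has trace norm at most $Cr^2r_1^{-6}=Cr^{-15/4}$. Thus $V=e^{iB}$, with

$$
\|B\|_1\le Cr^{-2},\qquad \|B-r^{-4}W(h_r)\|_1\le Cr^{-15/4}.
$$

Since $Q(B)$ has zero mean and small norm, its variance is at most a constant times that of $e^{iQ(B)}$. This gives $\sigma(B)\le Cd(V)\le C\delta$. Because $r^4\delta\le1$, we obtain $\sigma(h_r)\le Cr^{1/4}$. Equation (26) extends the bound to

$$
\sigma(h_r\circ M_t)\le Cr^{1/4}\qquad(1\le e^t\le Cr^2Z),
\tag{28}
$$

in every orientation. Uncorrelated particles would instead give a value of order $r$.

The Fourier transform of $h_r\circ M_t$ is $r^2\hat h(re^{-t}q_1,re^tq_2)$. The function $|\hat h|$ is bounded below on some small square whose first coordinate stays away from zero. For $|q|$ in a shell of fixed relative width at $|q|\sim e^t/r$, the argument falls in this square for a fraction at least $ce^{-2t}$ of all orientations. Average the square of (28) over orientations and use (8). Covering a dyadic shell with boundedly many such shells gives

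$$
\mu(s\le|q|\le2s)\le Cs^2r^{-3/2}\qquad(1\le s\le rZ).
\tag{29}
$$

Finally, apply (26) to the coherent-state symbol in (9), with $\rho=1$ and $e^t=Z$. Averaging over orientations gives

$$
\nu(1-\nu)\le C\delta+C\int\min\Big(1,\frac1{Z|q|}\Big)\,e^{-q^2/2Z^2}\,d\mu .
\tag{30}
$$

The integral has four parts:

- The region $|q|\le1/\lambda$ contributes at most $C\varepsilon/\lambda$, by (10).
- The rest of the unit disk contributes at most $C\lambda/Z$.
- The region $1\le|q|\le rZ$ contributes at most $Cr^{-3/2}\sum_s(s/Z)e^{-s^2/2Z^2}\le Cr^{-3/2}$, by (29), the sum being over dyadic $s$.
- The remaining region contributes at most $Ce^{-r^2/4}$, since $\mu$ is bounded on unit disks.

The right side of (30) therefore tends to zero as $\lambda\to\infty$, uniformly in the state. This is impossible for $0<\nu<1$, and the proof of (2) is complete.

Expanding $e_1$, we find that the ground-state interaction energy per particle is

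$$
-\frac1{2\lambda}+\frac1{2\lambda^3}-\frac3{2\lambda^5}+O(\lambda^{-7+\eta})
\tag{31}
$$

at every fractional filling. The Laughlin state misses the third coefficient, and so does any Wigner solid whose Bragg amplitude stays away from zero. Comparing (2) with (4), a solid with one electron per cell can be a ground state only if its first Bragg amplitude is at most $\lambda^{-1+o(1)}$. The energy crossing of Ref. [4] therefore cannot be extrapolated to an ordinary Wigner solid at arbitrarily high density in the projected model.

These results have limits. They are asymptotic, and we have not estimated $\lambda_0$, so they do not locate a transition at experimental thicknesses. They omit Landau-level mixing. They also fix the energy exponent without identifying the ground-state phase, since states other than our density wave may attain the same exponent.

The form of the interaction enters only through the bounds $v\ge c\lambda$ for $|q|\le1/\lambda$ and $0\le v\le C|q|^{-1}e^{-|q|\lambda-q^2/2}$. A metal gate whose image charges lie at a distance $d\ge2\lambda$ replaces $e^{-|q|\lambda}$ by $e^{-|q|\lambda}-e^{-|q|d}$, and leaves (2)–(4) unchanged. A form factor computed from an actual subband wavefunction, by contrast, decays only algebraically, and our upper bound does not apply to it. This is consistent with the large Laughlin overlaps reported for self-consistent single-subband interactions [19].

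---

[1] R. L. Willett *et al.*, Phys. Rev. B **38**, 7881 (1988); H. W. Jiang *et al.*, Phys. Rev. Lett. **65**, 633 (1990).

[2] J. Shabani *et al.*, arXiv:1306.5290; K. A. Villegas Rosales *et al.*, arXiv:2010.15537.

[3] F. C. Zhang and S. Das Sarma, Phys. Rev. B **33**, 2903 (1986).

[4] R. Price, X. Zhu, S. Das Sarma, and P. M. Platzman, arXiv:cond-mat/9410008.

[5] M. R. Peterson, Th. Jolicoeur, and S. Das Sarma, Phys. Rev. B **78**, 155308 (2008).

[6] J. Zhao, Y. Zhang, and J. K. Jain, Phys. Rev. Lett. **121**, 116802 (2018).

[7] N. Thiebaut, N. Regnault, and M. O. Goerbig, arXiv:1503.09132.

[8] Q. Gao *et al.*, arXiv:2409.10619; Q. Gao and T. Wang, arXiv:2610.21317.

[9] S. M. Girvin, A. H. MacDonald, and P. M. Platzman, Phys. Rev. B **33**, 2481 (1986).

[10] F. D. M. Haldane, arXiv:0906.1854; arXiv:1112.0990.

[11] F. D. M. Haldane, Phys. Rev. Lett. **51**, 605 (1983); F. D. M. Haldane and E. H. Rezayi, Phys. Rev. B **31**, 2529 (1985).

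[12] N. D. Mermin, Phys. Rev. **176**, 250 (1968).

[13] M. M. Fogler, A. A. Koulakov, and B. I. Shklovskii, Phys. Rev. B **54**, 1853 (1996); R. Moessner and J. T. Chalker, *ibid.* **54**, 5006 (1996).

[14] H. M. Wiseman and G. J. Milburn, Phys. Rev. Lett. **70**, 548 (1993); L. K. Thomsen, S. Mancini, and H. M. Wiseman, Phys. Rev. A **65**, 061801 (2002).

[15] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[16] A. Bouzouina and D. Robert, Duke Math. J. **111**, 223 (2002). The semiclassical parameter here is $\Lambda^{-2}$.

[17] M. Zworski, *Semiclassical Analysis* (American Mathematical Society, 2012).

[18] D. B. A. Epstein, Compositio Math. **22**, 165 (1970).

[19] T. Zhao *et al.*, arXiv:2010.08911, Appendix D.
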